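\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathbb O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\uu}{\underline u}
\newcommand{\Om}{\overline\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\spin}{spin}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The degenerate octonionic Dirichlet problem]{The Dirichlet problem for the degenerate octonionic Monge--Amp\`ere equation}
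\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We solve the Dirichlet problem for the octonionic Monge--Amp\`ere equation
\[
\det H(u)=f(q,u)\ge0
\]
on any bounded $C^{3,1}$ domain in $\OO^2$ that carries a strictly
plurisubharmonic $C^{3,1}$ subsolution. The density need only be $C^{1,1}$.
It may vanish, and it need not be monotone in $u$. The solution has
bounded octonionic Hessian, and it is $C^{1,1}$ up to the boundary when
$\sqrt f$ is Lipschitz and semiconvex. Examples show that the hypotheses
are sharp. As a consequence we obtain a global Laplacian bound for the complex
equation in $\CC^2$ with $C^{1,1}$ density and general boundary values.

The double normal estimate is proved by anisotropic rescaling. It rests on
a differential inequality for $(\Delta u)^{3/4}$ and a Liouville theorem on
quadric domains.
\end{abstract}
\maketitle

\section{Introduction}
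For degenerate Monge--Amp\`ere equations, the main difficulty is to bound
the double normal derivative independently of the minimum of the density
$f$. For the real equation on uniformly convex domains, this was done by
Caffarelli, Nirenberg and Spruck \cite{CNS} when $f=0$, and by Guan,
Trudinger and Wang \cite{GTW} under the optimal condition
$f^{1/(n-1)}\in C^{1,1}$. Krylov \cite{Krylov} treated a class of Bellman
equations that includes the complex equation on strictly pseudoconvex
domains, under the stronger condition $f^{1/n}\in C^{1,1}$. Analytic proofs
are given in \cite{ITW,DS}. Lyu \cite{Lyu} recently reached the optimal
condition $f\in C^{1,1}$ for the real $2$-Hessian equation on strictly mean
convex domains.

The octonionic equation was introduced by Alesker \cite{Alesker}. Wang
\cite{Wang} proved interior $C^{1,1}$ regularity for the homogeneous equation
on the ball. Ma, Wu and Zhu \cite[Theorem~1.1 and Corollary~1.2]{MWZ} proved
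that a smooth strictly plurisubharmonic subsolution yields a unique smooth
strictly plurisubharmonic solution, provided that the domain and density are smooth and
\begin{equation}\label{eq:old}
f(q,s)>0,\qquad f_s(q,s)\ge0.
\end{equation}
Their bound for the double normal derivative depends on $\min f$. For the
Green function they avoid this dependence by using constant boundary values
and strict pseudoconvexity. The estimates of Pidaparthy and Rubinstein
\cite{PR} apply to $\Spin(9)$-invariant equations, but also require
nondegeneracy.

We remove both conditions in \eqref{eq:old} from the existence theorem and
lower the regularity of the data to the optimal level. No curvature
condition is imposed on the boundary.

\subsection{The degenerate Dirichlet problem}
Let $X=\OO^2/\Gamma$, where $\Gamma$ is a discrete group of translations,
possibly trivial. By a domain in $X$ we mean a relatively compact connected
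open set with nonempty boundary. We consider
\begin{equation}\label{eq:dirichlet}
\begin{cases}
\det H(u)=f(q,u),\quad H(u)\ge0&\text{in }\Omega,\\
u=\phi&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $H(u)$ is the octonionic Hessian. A \emph{solution} is a function in
$C(\Om)\cap W^{2,p}_{\rm loc}(\Omega)$, for some $p>16$, that takes the
boundary values and satisfies the first line almost everywhere. A function is
\emph{semiconvex} if its distributional real Hessian is bounded below.

\begin{theorem}\label{thm:main}
Let $\Omega\subset X$ be a domain with $C^{3,1}$ boundary. Let $f\ge0$ belong
to $C^{1,1}(\Om\times I)$ for every compact interval $I$. Suppose that
$\uu\in C^{3,1}(\Om)$ satisfies
\begin{equation}\label{eq:sub}
H(\uu)>0\text{ on }\Om,\qquad \det H(\uu)\ge f(q,\uu)\text{ in }\Omega,
\qquad \uu=\phi\text{ on }\partial\Omega.
\end{equation}
Then \eqref{eq:dirichlet} has a solution $u\ge\uu$ with the following
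properties.
\begin{enumerate}
\item[(a)] $H(u)\in L^\infty(\Omega)$. In particular,
$u\in W^{2,p}(\Omega)\cap C^{1,\alpha}(\Om)$ for all $p<\infty$ and $\alpha<1$.
\item[(b)] If $\sqrt f$ is Lipschitz and semiconvex on each $\Omega\times I$,
then $u\in C^{1,1}(\Om)$.
\item[(c)] If $\partial\Omega$, $\uu$ and $f$ are smooth and $f>0$, then
$u\in C^\infty(\Om)$.
\item[(d)] If $f_s\ge0$, then $u$ is the only solution.
\end{enumerate}
\end{theorem}

Part (a) fails if $C^{1,1}$ is replaced by $C^{1,\alpha}$, or either
$C^{3,1}$ by $C^{3,\alpha}$, for any $\alpha<1$. It also fails if $H(\uu)>0$ is
weakened to $H(\uu)\ge0$. In (b), the solution need not be $C^2$ even for real
analytic data. The examples are in Section~\ref{sec:examples}. We have not
been able to decide whether $f\in C^{1,1}$ alone bounds the full real Hessian
throughout $\Omega$.

Fefferman and Phong showed that a nonnegative $C^{3,1}$ function on an open
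set is locally a finite sum $\sum g_i^2$ with $g_i\in C^{1,1}$ \cite{FP,PGuan}.
Its square root equals $\sup_{|a|\le1}\sum a_ig_i$, which is locally Lipschitz
and semiconvex. Thus (b) has the following consequence.

\begin{corollary}\label{cor:smooth}
In Theorem~\ref{thm:main}, suppose that $f$ extends to a nonnegative
$C^{3,1}_{\rm loc}$ function near $\Om\times\RR$, as it does when $f=0$. Then
$u\in C^{1,1}(\Om)$.
\end{corollary}

On $X=\CC^2\times(\RR/\mathbb Z)^{12}$, functions of $z\in\CC^2$ satisfy
$H(u)=4(u_{\bar z_az_b})$. By (d), data that are invariant under the torus give
an invariant solution. We therefore obtain a complex counterpart of
\cite{GTW} in dimension two, which to our knowledge is also new.

\begin{corollary}\label{cor:complex}
Let $\Omega\subset\CC^2$ be a bounded $C^{3,1}$ domain and
$0\le f\in C^{1,1}(\Om)$. Let $\uu\in C^{3,1}(\Om)$ be strictly
plurisubharmonic on $\Om$, with $\det(\uu_{z_a\bar z_b})\ge f$. Then the
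plurisubharmonic solution of $\det(u_{z_a\bar z_b})=f$ with $u=\uu$ on
$\partial\Omega$ satisfies $\Delta u\in L^\infty(\Omega)$.
\end{corollary}

The same reduction applies to $\mathbb H^2$. On a strictly pseudoconvex domain
with $f_s\ge0$, every $\phi\in C^{3,1}$ admits a subsolution, obtained by adding
a large multiple of a defining function to an extension of $\phi$. The case of
such a domain with $f=f(q)$ and $\sqrt f\in C^{1,1}$ belongs to the setting of
\cite{Krylov}, and we claim no novelty for it.

\subsection{The double normal derivative}
The method of \cite{Krylov,ITW,DS} differentiates the equation twice along
real vector fields. The resulting errors involve $D^2\sqrt f$ and the real
Hessian of $u$, which $H(u)$ does not control. Our proof of (a) applies the
maximum principle only to $u$, its first derivatives, and traces of $H(u)$.

Suppose that $M=\sup\Delta u$ is large. Then $M$ is almost attained at a
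boundary point where the tangential octonionic trace $b$ is small, and the
subsolution forces the boundary to be strictly pseudoconvex there. We rescale
by $(q_1,q_2)\mapsto(rq_1,r^2q_2)$. The function $(\Delta u)^{3/4}$ is an
approximate subsolution of the linearized equation. Because the exponent is
less than one, the rescaled Laplacian stays below $CM$ down to the scale
$r=\sqrt{b/M}$. At this scale the solutions converge, after normalization, to
a solution of the homogeneous equation on a quadric domain. A Liouville theorem
identifies the limit. The rescaled mixed derivatives must then tend to zero,
which contradicts the equation at the boundary point.

Rescaling at a point of small tangential Hessian goes back to \cite{GTW}.
The spin fields for the mixed derivatives are those of \cite{MWZ}, and the
barrier built from the subsolution is due to B.~Guan \cite{BGuan}. The
inequality for $(\Delta u)^{3/4}$ is an analogue of the Aubin--Yau inequality
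for $\log\Delta u$ \cite{Yau}. The Liouville theorem uses a form of Kiselman's
minimum principle \cite{Kiselman} and Donaldson's passage from
$U_{tt}\Delta U=|DU_t|^2$ to a free boundary problem \cite{Donaldson}.

Sections~\ref{sec:prelim}--\ref{sec:boundary} contain the algebra and the
barrier estimates. The rescaling and the Liouville theorem occupy
Sections~\ref{sec:scaling} and~\ref{sec:liouville}. We prove
Theorem~\ref{thm:main} in Section~\ref{sec:existence}.

\section{Octonionic derivatives and the linearized operator}\label{sec:prelim}
\subsection{Linear algebra}
The facts in this subsection are proved in \cite[Section~2]{MWZ}. Write
$q_a=\sum_{p=0}^7x_{ap}e_p$, and let $D_a$ and $\Delta_a$ be the real gradient
and Laplacian in $q_a$. Then
\[
H_{ab}(u)=\cH(D^2u)_{ab}=\sum_{p,l}(e_p\bar e_l)u_{x_{ap}x_{bl}},\qquad
H_{aa}(u)=\Delta_au.
\]
For Hermitian $2\times2$ matrices, set $\det A=A_{11}A_{22}-|A_{12}|^2$ and
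$\ip AB=A_{11}B_{11}+A_{22}B_{22}+2\ip{A_{12}}{B_{12}}$. With $R(\alpha)$ the
real matrix of left multiplication by $\alpha$, put
\[
A^\#=\begin{pmatrix}A_{22}&-A_{12}\\-\overline{A_{12}}&A_{11}\end{pmatrix},
\qquad
A_\RR=\begin{pmatrix}A_{11}I_8&R(A_{12})\\R(A_{12})^T&A_{22}I_8\end{pmatrix}.
\]
For a real symmetric matrix $S$ and $\zeta\in\OO^2$,
\begin{equation}\label{eq:adjoint}
\ip{\cH(S)}B=\tr(SB_\RR),\qquad
\cH(\zeta\otimes\zeta)=
\begin{pmatrix}|\zeta_1|^2&\zeta_1\bar\zeta_2\\
\zeta_2\bar\zeta_1&|\zeta_2|^2\end{pmatrix}.
\end{equation}
In particular, $S\ge0$ implies $\cH(S)\ge0$. The determinant is a Lorentzian
quadratic form with polarization $\frac12\ip{A^\#}B$, so
\begin{equation}\label{eq:lorentz}
\ip{A^\#}B^2\ge4\det A\det B\qquad\text{for }A>0\text{ and all }B.
\end{equation}

A continuous function is \emph{plurisubharmonic} if $H\ge0$ in distributions.
A $C^2$ function $u$ is \emph{admissible} if $H(u)>0$. In that case let
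$\lambda_1\le\lambda_2$ be the eigenvalues of $H(u)$, and set
\[
F:=\det H(u),\qquad a:=(H(u)^\#)_\RR,\qquad
L\eta:=a^{ij}\eta_{ij}=\ip{H(u)^\#}{H(\eta)}.
\]
The eigenvalues of $a$ are $\lambda_1$ and $\lambda_2$. We have
\begin{equation}\label{eq:basic}
Lu=2F,\qquad 2\sqrt F\le\Delta u,\qquad |L\eta|\le C|H(\eta)|\Delta u,\qquad
H(\eta)\ge\kappa I_2\ \Longrightarrow\ L\eta\ge\kappa\Delta u.
\end{equation}
If $u$ is smooth and $e$ is a constant vector, then
\begin{equation}\label{eq:diff}
Lu_e=F_e,\qquad Lu_{ee}=F_{ee}-2\det H(u_e).
\end{equation}

The group $\Spin(9)\subset SO(16)$ is transitive on the unit sphere, and $\cH$
is equivariant. The action on Hermitian matrices fixes $I_2$ and is that of
$SO(9)$ on the traceless ones, so it diagonalizes any given matrix. With
$\nu_0=(0,1)\in\OO^2$,
\begin{equation}\label{eq:transitive}
\zeta\perp\nu_0\quad\Longrightarrow\quad K\nu_0=\zeta\ \text{ for some }
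K\in\spin(9)\text{ with }|K|\le C|\zeta|.
\end{equation}

\subsection{Shears and dilations}
For $\alpha\in\OO$, let $N$ be the real matrix of the shear
$(q_1,q_2)\mapsto(q_1,q_2+\bar\alpha q_1)$. Since $R(\bar\alpha)=R(\alpha)^T$ and
$R(\alpha)^TR(\beta)+R(\beta)^TR(\alpha)=2\ip\alpha\beta I_8$, block
multiplication gives $NB_\RR N^T=B'_\RR$, where
\[
B'_{11}=B_{11},\qquad B'_{12}=B_{12}+B_{11}\alpha,\qquad
B'_{22}=B_{22}+2\ip\alpha{B_{12}}+|\alpha|^2B_{11}.
\]
By \eqref{eq:adjoint}, if $A=\cH(S)$, then the entries $11$, $12$, $22$ of
$\cH(N^TSN)$ are
\[
A_{11}+2\ip\alpha{A_{12}}+|\alpha|^2A_{22},\qquad A_{12}+A_{22}\alpha,\qquad A_{22}.
\]
Thus shears act linearly on $H$ and preserve its determinant and positivity.
Let $T(q)=e+Kq+(0,\bar\alpha q_1)$ with $K\in\spin(9)$, and write
$T\eta=T\cdot D\eta$. Differentiating along translations, spin rotations and
shears gives
\begin{equation}\label{eq:fields}
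L(Tu)=TF,\qquad |H(T\eta)|\le C\bigl(|H(\eta)|+|DH(\eta)|\bigr),
\end{equation}
where $C$ depends on bounds for $e$, $K$, $\alpha$ and $q$.

For $\delta_r(q):=(rq_1,r^2q_2)$ we have
\begin{equation}\label{eq:dilation}
H(r^{-4}\eta\circ\delta_r)=
\begin{pmatrix}r^{-2}H_{11}(\eta)&r^{-1}H_{12}(\eta)\\
r^{-1}H_{21}(\eta)&H_{22}(\eta)\end{pmatrix}\circ\delta_r.
\end{equation}

\subsection{A differential inequality for the Laplacian}
\begin{lemma}\label{lem:kato}
Let $u$ be smooth and admissible, and let $w=\Delta u$. Where $w^2\ge8F$,
\begin{equation}\label{eq:kato}
L(w^{3/4})\ge\frac34w^{-1/4}
\left(\Delta F-5|DF|\frac{|Dw|}w-11F\frac{|Dw|^2}{w^2}\right).
\end{equation}
\end{lemma}
\begin{proof}
Write $A=H(u)$. Polarizing the identity $(\alpha\bar\beta)\beta=\alpha|\beta|^2$
in $\beta$ gives
\[
\sum_l(\partial_{x_{2l}}A_{12})e_l
=\sum_{p,m,l}\bigl((e_p\bar e_m)e_l\bigr)u_{x_{1p}x_{2m}x_{2l}}
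=\sum_pe_p\,\partial_{x_{1p}}A_{22}.
\]
Hence $|D_1A_{22}|^2\le8|DA_{12}|^2$. After a spin rotation,
$A=\diag(\lambda_1,\lambda_2)$ at the given point. Put $Y=DA_{11}$, so that
$DA_{22}=Dw-Y$. By \eqref{eq:diff},
\[
Lw=\Delta F-2Y\cdot(Dw-Y)+2|DA_{12}|^2
\ge\Delta F+\tfrac14|D_1w|^2-\tfrac52|Y||Dw|.
\]
We have $DF=(\lambda_2-\lambda_1)Y+\lambda_1Dw$, with
$\lambda_2-\lambda_1\ge w/2$ and $\lambda_1\le2F/w$. Therefore
\[
|Y|\le\frac{2|DF|}w+\frac{4F|Dw|}{w^2},\qquad
\frac{a(Dw,Dw)}w\le|D_1w|^2+\frac{2F|Dw|^2}{w^2}.
\]
Substitute these bounds in
$L(w^{3/4})=\frac34w^{-1/4}\bigl(Lw-a(Dw,Dw)/(4w)\bigr)$.
\end{proof}

\section{Lower-order estimates and reduction to the boundary}\label{sec:estimates}
In Sections~\ref{sec:estimates}--\ref{sec:scaling}, the data $\Omega$, $\uu$
and $f>0$ are smooth, and $H(\uu)\ge\kappa I_2$ with $\kappa>0$. We consider a
smooth admissible solution $u\ge\uu$ with $u=\uu$ on $\partial\Omega$, so that
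$F=f(q,u)$. Constants $c,C>0$ depend only on
\begin{equation}\label{eq:data}
\kappa,\quad\|\uu\|_{C^4},\quad\|f\|_{C^2(\Om\times I)},\quad
\operatorname{diam}\Omega,\quad\text{the size and $C^4$ norms of boundary charts},
\end{equation}
where $I=[\min\uu-1,\max\uu+1]$. They do not depend on $\min f$.

Let $d$ be the distance to $\partial\Omega$. Since $u$ lies below the harmonic
extension of its boundary values,
\begin{equation}\label{eq:height}
u\le\max\uu,\qquad 0\le v:=u-\uu\le Cd.
\end{equation}
Write $\xi=q_1\in\RR^8$ and $q_2=(t,y)\in\RR\times\RR^7$. After a translation
and a spin rotation, a given boundary point is $0$ and $\Omega$ is locally
$\{\psi>0\}$, where
\begin{equation}\label{eq:chart}
\psi=t-\gamma(\xi,y),\qquad\gamma(0)=0,\qquad D\gamma(0)=0.
\end{equation}

\subsection{First derivatives}
If $h\ge0$ and $h''\le C$ on $[0,l]$, then Taylor's formula gives
$h'(0)\ge-C\sqrt{h(0)}-h(0)/l$. Apply this to $f$ along each coordinate
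half-line in the coordinates $(\xi,y,\psi,s)$. We may take $l\ge c$, except in
the direction of decreasing $\psi$, where $l=\psi$. Since $|f_t|\le C$ and
$\min\{1,f/\psi\}\le\sqrt{f/\psi}$, we obtain, in a smaller chart and for
$\min\uu\le s\le\max\uu$,
\begin{equation}\label{eq:glaeser}
|f_s|\le C\sqrt f,\qquad f_t\ge-C\sqrt f,\qquad
|\zeta\cdot D_qf|\le C\sqrt f\bigl(|\zeta|+\psi^{-1/2}|\zeta\cdot D\psi|\bigr).
\end{equation}
Together with the same argument away from the boundary, this gives
$|f_s|\le C\sqrt f$ and $|D_qf|\le C\sqrt{f/d}$ throughout $\Omega$.

\begin{lemma}\label{lem:gradient}
We have $|Du|\le C$ on $\Om$.
\end{lemma}
\begin{proof}
Let $N$ be the maximum of $u_e/(1+\sqrt v)$ over $\Om$ and unit vectors $e$. If
$v=0$ at the maximum point, then $N\le C$ by \eqref{eq:height}. Otherwise, for
large $N$ we have $N/2\le|Dv|\le CN$ there. Using \eqref{eq:basic} and
$v\le C\sqrt d$, we find
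\[
L\sqrt v\le\frac1{2\sqrt v}\Bigl(2F-\kappa\lambda_2-\frac{\lambda_1|Dv|^2}{2v}\Bigr)
\le\frac1{2\sqrt v}\Bigl(2F-\sqrt{\frac{2\kappa F}v}\,|Dv|\Bigr)
\le-cN\sqrt{F/d}.
\]
Since $Lu_e=f_e+f_su_e$, it follows that
$0\ge L(u_e-N\sqrt v)\ge\sqrt{F/d}\,(cN^2-CN)$. Thus $N\le C$.
\end{proof}

By the chain rule, \eqref{eq:glaeser}, and $0\le\Delta_au\le\Delta u$, we now have
\begin{gather}
|DF|\le C,\qquad \Delta_aF\ge-C(1+\Delta u)\quad(a=1,2),\label{eq:F1}\\
F_t\ge-C\sqrt F,\qquad
|\zeta\cdot DF|\le C\sqrt F\bigl(|\zeta|+\psi^{-1/2}|\zeta\cdot D\psi|\bigr).\label{eq:F2}
\end{gather}
Integrating from $0$ along the boundary and then in the $t$ direction gives
\begin{equation}\label{eq:F3}
\sqrt{F(q)}\ge\sqrt{F(0)}-C|q|,\qquad F(q)\le C\bigl(F(0)+|q|^2+\psi(q)\bigr).
\end{equation}

\subsection{Reduction of second derivatives to the boundary}
\begin{lemma}\label{lem:reduction}
We have $\sup_\Omega\Delta u\le\sup_{\partial\Omega}\Delta u+C$. Moreover,
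\begin{equation}\label{eq:real-reduction}
\sup_\Omega|D^2u|\le C'\Bigl(1+\sup_{\partial\Omega}|D^2u|\Bigr),
\end{equation}
where $C'$ also depends on the Lipschitz and semiconvexity constants of $\sqrt f$.
\end{lemma}
\begin{proof}
Let $w=\Delta u$. Since $4\det B\le(\tr B)^2$, \eqref{eq:diff} and
\eqref{eq:F1} give $Lw\ge-C(1+w)-\frac12|Dw|^2$. At an interior maximum of
$w+N\uu$ we have $|Dw|\le CN$, so $\kappa Nw\le C(1+w+N^2)$. A fixed large $N$
proves the first assertion.

For the second, \eqref{eq:lorentz} and \eqref{eq:diff} give, for unit $e$,
\[
Lu_{ee}\ge2\sqrt F\,(\sqrt F)_{ee}\ge-C'\sqrt F(1+|u_{ee}|),\qquad
L|Du|^2\ge2\lambda_1u_{ee}^2-C'\sqrt F.
\]
Now let $N$ be the maximum of $(u_{ee}+|Du|^2)/(1+\max\uu-\uu)$. If $N$ is
large and is attained in $\Omega$, then $N/2\le u_{ee}\le CN$ at that point, and
\[
0\ge L(u_{ee}+|Du|^2+N\uu)\ge\tfrac12\lambda_1N^2+\kappa N\lambda_2-C'N\sqrt F
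\ge\sqrt F\bigl(\sqrt{2\kappa}N^{3/2}-C'N\bigr).
\]
This bounds $D^2u$ from above. The lower bound follows from $\Delta u>0$.
\end{proof}

\section{Boundary second derivative estimates}\label{sec:boundary}
\subsection{A boundary barrier}
The next lemma allows a singular source term, which occurs when $f$ vanishes
to first order on the boundary. It holds for the operator $L$ of any admissible
function $u$.

\begin{lemma}\label{lem:barrier}
Let $G=B_r\cap\{\psi>0\}$, with $r\le1$ and $\psi$ as in \eqref{eq:chart}.
Suppose that $V\in C^2(\overline G)$ satisfies $0<V\le C\psi$ and
$LV\le-\Delta u$ in $G$. If $\eta\in C^2(\overline G)$ satisfies
\[
|\eta|\le\eps|q|^2\text{ on }\partial G,\qquad
|L\eta|\le\eps\bigl(1+|q|^2\psi^{-1/2}\bigr)\Delta u\text{ in }G,
\]
then $|\eta_t(0)|\le C\eps$.
\end{lemma}
\begin{proof}
By the product rule and the Cauchy--Schwarz inequality,
\begin{align*}
L(|q|^2\sqrt V)&=16\sqrt V\Delta u+\frac{2a(q,DV)}{\sqrt V}
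+\frac{|q|^2LV}{2\sqrt V}-\frac{|q|^2a(DV,DV)}{4V^{3/2}}\\
&\le\Bigl(20\sqrt V-\frac{|q|^2}{2\sqrt V}\Bigr)\Delta u.
\end{align*}
Choose $C_1$ and then $C_2$ large. The function
$\Xi=|q|^2+C_1|q|^2\sqrt V+C_2V$ satisfies
$L\Xi\le-(1+|q|^2\psi^{-1/2})\Delta u$. Hence $|\eta|\le\eps\Xi$ in $G$, and
$\Xi\le Ct$ on the $t$-axis.
\end{proof}

\subsection{Tangential and mixed derivatives}
If $\eta=0$ on the boundary, then
\begin{equation}\label{eq:tangential}
D^2\eta(0)=\eta_t(0)D^2\psi(0)\qquad\text{on }\nu_0^\perp\times\nu_0^\perp.
\end{equation}

\begin{proposition}\label{prop:mixed}
At the center of a boundary chart, all second derivatives of $u$ other than
$u_{tt}$ are bounded by $C$.
\end{proposition}
\begin{proof}
Apply \eqref{eq:tangential} to $v$ to bound the tangential derivatives. Next
let $V_0=v+c_1\psi-\frac N2\psi^2$. If $c_1$ is small, then where
$N\psi\le c_1$,
\[
LV_0\le2F-\tfrac34\kappa\Delta u-N\lambda_1
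\le2F-\sqrt{\kappa NF}-\tfrac12\kappa\Delta u.
\]
For large $N$ and a fixed small $r$, the function $V=2V_0/\kappa$ therefore
meets the hypotheses of Lemma~\ref{lem:barrier}.

Given a unit vector $e\perp\nu_0$, use \eqref{eq:transitive} to choose $K$ with
$K\nu_0=D^2\psi(0)e$. The field $T=e+Kq$ satisfies $T\psi=O(|q|^2)$. Thus
$Tv=v_tT\psi=O(|q|^2)$ on $\partial\Omega$. By \eqref{eq:fields} and
\eqref{eq:F2}, Lemma~\ref{lem:barrier} applies to $Tv$ with $\eps=C$. It bounds
$(Tv)_t(0)=v_{et}(0)$.
\end{proof}

\subsection{Points of small tangential trace}\label{sec:small}
Let $M:=\sup_\Omega\Delta u$, and assume that $M$ is large. By
Lemma~\ref{lem:reduction}, we can center the chart at a boundary point where
$\Delta u\ge M-C$. Proposition~\ref{prop:mixed} and the equation give
\begin{equation}\label{eq:b}
M-C\le H_{22}(u)(0)\le M,\qquad 0<b:=H_{11}(u)(0)\le C/M.
\end{equation}
Put $\sigma:=\Delta_1\gamma(0)$. By \eqref{eq:tangential},
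$b=\Delta_1\uu(0)-\sigma v_t(0)$. Since $\Delta_1\uu\ge\kappa$ and
$0\le v_t(0)\le C$, we conclude that $\sigma\ge c$.

Define the tangential trace operator
\begin{equation}\label{eq:B}
\cB\eta:=\ip B{H(\eta)},\qquad B:=\cH(D\psi\otimes D\psi)^\#\ge0.
\end{equation}
By \eqref{eq:adjoint}, $D\psi\cdot B_\RR D\psi=2\det B=0$, so $B_\RR D\psi=0$.
This and the explicit form of $B$ give
\begin{equation}\label{eq:B-rules}
\cB(\psi\eta)=\eta\,\cB\psi+\psi\,\cB\eta,\qquad
|\cB\eta-H_{11}(\eta)|\le C|q||H_{12}(\eta)|+C|q|^2|H(\eta)|.
\end{equation}
Since $\cB\psi(0)=-\sigma$, we have $\cB\psi\le-c$ on a set
$G_0=B_{r_0}\cap\{\psi>0\}$ with fixed $r_0$. Let $\ell$ be the first-order
Taylor polynomial of $-\cB\uu/\cB\psi$ at $0$, and set
\[
P:=\uu+\psi\ell,\qquad z:=P-u,\qquad k:=H_{12}(P)(0).
\]
Then $\|P\|_{C^4}\le C$ and $|\cB P|\le C|q|^2$. The function $z$ vanishes on
$\partial\Omega$, and \eqref{eq:tangential} gives $z_t(0)=b/\sigma$. The second
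inequality below has real counterparts in \cite{GTW,Lyu}.

\begin{lemma}\label{lem:upper}
We have $z\ge-C(|q|^4+\psi^2)$ in $G_0$, and $F(0)+|k|^2\le Cb$.
\end{lemma}
\begin{proof}
By \eqref{eq:B-rules}, $E=|q|^4+C_1\psi|q|^2+C_2\psi^2$ satisfies
$\cB E\le-|q|^2$ if $C_1$ and then $C_2$ are large. Note that $H_{12}(E)(0)=0$.
Let $\mu=(F(0)+|k|^2)^{1/2}$, so that $0<\mu\le C$. For $0<\eps<1$ set
\[
W=P+C_3E-\eps\mu^2\psi.
\]
Fix $C_3$, independently of $\eps$, so that $W\ge u$ on $\partial G_0$ and
$\cB W\le-|q|^2+C\eps\mu^2$ in $G_0$.

Suppose that $u-W$ has a positive maximum at $q\in G_0$. There
$H(W)\ge H(u)>0$, so $\cB W\ge0$ and $|q|\le C\sqrt\eps\mu$. Consequently
$|H_{12}(W)-k|\le C\sqrt\eps\mu$, and \eqref{eq:B-rules} gives
$H_{11}(W)\le C\sqrt\eps\mu^2$. With \eqref{eq:F3}, we obtain
\[
F(0)-C\sqrt\eps\mu^2\le F(q)\le\det H(W)(q)\le C\sqrt\eps\mu^2-|k|^2.
\]
This is impossible for a fixed small $\eps$. Hence $z\ge\eps\mu^2\psi-C_3E$ in
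$G_0$. Differentiating at $0$ gives $b/\sigma\ge\eps\mu^2$.
\end{proof}

\section{Rescaling at a boundary point}\label{sec:scaling}
\subsection{Estimates at unit scale}
For $\psi$ as in \eqref{eq:chart}, let
\[
Q_r=Q_r[\psi]:=\{|\xi|<r,\ |y|<r^2,\ 0<\psi<r^2\}.
\]
In this subsection we assume that $\gamma$ is bounded in $C^3$ on
$\{|\xi|,|y|\le1\}$ and that $\Delta_1\gamma(0)=\sigma\ge c$. For large $N$, we
have $H(\psi-N\psi^2)(0)\le-\frac\sigma2I_2$. Fix $\rho>0$ small and put
\[
G:=B_\rho\cap\{\psi>0\}\subset Q_{1/2},\qquad
V:=\frac4\sigma(\psi-N\psi^2),\qquad\Psi:=\rho^{-2}(|q|^2+17V).
\]
Then $\Psi\ge1$ on $\partial G\cap\partial B_\rho$, and in $G$,
\begin{equation}\label{eq:Psi}
H(V)\le-I_2,\quad H(\Psi)\le-I_2,\quad 0<V\le C\psi,\quad
0\le\Psi\le C(|q|^2+\psi).
\end{equation}

\begin{lemma}\label{lem:hopf}
Let $\eta\in C^1(\overline Q_1)$ vanish on $\{\psi=0\}$. Suppose that, for some
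$N_0,N_1\ge0$,
\[
\eta\ge-N_0,\qquad\eta_t(0)\le N_0,\qquad-N_1\le\Delta\eta\le N_0
\ \text{ in distributions}.
\]
Then $\|\eta\|_{C^{1,1/2}(Q_{1/2})}\le C(N_0+N_1)$, and
$\|\eta\|_{C^1(Q_{1/2})}\le\eps N_1+C_\eps N_0$ for every $\eps>0$.
\end{lemma}
\begin{proof}
We may assume that $N_0+N_1=1$. Solve $\Delta h=\Delta\eta$ in $Q_1$ with
$h=\min\{\eta,0\}$ on $\partial Q_1$. Then $|h|\le C$, and the boundary
$W^{2,p}$ estimate bounds $h$ in $C^{1,1/2}(Q_{3/4})$. The harmonic function
$\eta-h$ is nonnegative, vanishes on $\{\psi=0\}$, and has normal derivative at
most $C$ at $0$. The Harnack inequality and the Hopf barrier bound it at
$\nu_0/2$. The Carleson estimate \cite{CFMS} then bounds it on $Q_{3/4}$, and
the $W^{2,p}$ estimate gives the first assertion.

If the second assertion fails, there are $\eta_j$ and $\psi_j$ with $N_0\to0$
and $\|\eta_j\|_{C^1(Q_{1/2})}\ge\eps/2$. Along a subsequence, $\psi_j$
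converges in $C^2$, and $\eta_j$ converges in $C^1$ in the coordinates
$(\xi,y,\psi_j)$. The limit is a nonzero nonnegative superharmonic function on
$Q_{1/2}$ with $\eta(0)=0$ and $\eta_t(0)\le0$. This contradicts the Hopf lemma.
\end{proof}

\subsection{The rescaled Laplacian}
Return to the setting of Section~\ref{sec:small}. Fix $r_1<1$ with
$Q_{r_1}\subset G_0$, and let $r_*:=\sqrt{b/M}\le C/M$. For $r_*\le r\le r_1$, set
\[
(u^r,P^r,z^r):=r^{-4}(u,P,z)\circ\delta_r,\qquad
(\psi^r,F^r):=r^{-2}(\psi,F)\circ\delta_r.
\]
Then $\det H(u^r)=F^r$. The graph functions $r^{-2}\gamma(r\xi,r^2y)$ are
bounded in $C^4$ and have the same $\sigma$, so the preceding subsection applies
uniformly to $\psi^r$. We claim that on $Q_1[\psi^r]$,
\begin{gather}
z^r\ge-C,\qquad z^r_t(0)\le CM,\qquad |H(P^r)|+|DH(P^r)|\le C\sqrt M,\label{eq:scaled1}\\
F^r+|DF^r|\le CM,\qquad\Delta F^r\ge-CM,\label{eq:scaled2}\\
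|\zeta\cdot DF^r|\le C\sqrt{F^r}\bigl(|\zeta|+(\psi^r)^{-1/2}|\zeta\cdot D\psi^r|\bigr).\label{eq:scaled3}
\end{gather}
Indeed, $b\le Mr^2$, and $|q|\le Cr$ on $Q_r[\psi]$. The bounds for $z^r$
follow from Lemma~\ref{lem:upper}. That lemma and \eqref{eq:B-rules} also give
$|H_{12}(P)|\le C\sqrt Mr$ and $|H_{11}(P)|\le C\sqrt Mr^2$, which bounds
$H(P^r)$. Since $|D^4P^r|\le C$, interpolation bounds $DH(P^r)$. For
\eqref{eq:scaled2}, use \eqref{eq:F1}, \eqref{eq:F3}, and
$|D_1F|\le C(\sqrt F+r)$. The last inequality is \eqref{eq:F2} for the vectors
$e-(e\cdot D\psi)\nu_0$ with $e\in\OO\times\{0\}$. Finally, \eqref{eq:scaled3} is
\eqref{eq:F2} for the vector $\delta_r\zeta$.

\begin{proposition}\label{prop:scale}
For $r_*\le r\le r_1$ we have $m(r):=\sup_{Q_1[\psi^r]}\Delta u^r\le CM$.
\end{proposition}
\begin{proof}
Fix $r$, and write $w=\Delta u^r$ and $m=m(r)$. The objects $Q_\theta$, $G$,
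$\Psi$ and $\cB$ now refer to $\psi^r$, and $L$ refers to $u^r$. By
\eqref{eq:dilation},
\begin{equation}\label{eq:m}
m(\theta r)\le\theta^{-2}\sup_{Q_\theta}w\le\theta^{-2}m\qquad(0<\theta\le1).
\end{equation}
We will find fixed constants $\theta<1$ and $\Lambda$ such that
\begin{equation}\label{eq:decay}
m>\Lambda M\quad\Longrightarrow\quad m(\theta r)\le m.
\end{equation}
Then $m(\theta r)\le\max\{m(r),\theta^{-2}\Lambda M\}$ in all cases. Iteration
from $m(r_1)\le r_1^{-2}M$, with \eqref{eq:m} for the intermediate radii, proves
the proposition.

Let $\theta$ be small enough that $Q_\theta\subset G$, and suppose that
$m>\Lambda M$. By \eqref{eq:scaled1} and Lemma~\ref{lem:hopf},
$|Dz^r|\le\eps m+C_\eps M$ in $Q_{1/2}$. The matrix $B+\diag(0,1)$ has bounded
trace and determinant $B_{11}\ge1$, so it is at least $cI_2$. On the boundary,
$\cB z^r=z^r_t\,\cB\psi^r$ by \eqref{eq:B-rules}. Hence, on
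$\partial G\cap\{\psi^r=0\}$,
\[
cw\le\cB u^r+H_{22}(u^r)\le\cB P^r-z^r_t\,\cB\psi^r+M\le C\eps m+C_\eps M.
\]
Choose $\eps$ and then $\Lambda$, depending on $\theta$, so that
$w\le\theta^{8/3}m$ there. The function
\[
\Phi:=w^{3/4}-m^{3/4}(\Psi+\theta^2)
\]
is then nonpositive on all of $\partial G$.

At a positive interior maximum of $\Phi$, we have
$w\ge\theta^{8/3}m>\theta^{8/3}\Lambda M$, and $D\Phi=0$ gives
$|Dw|\le C\theta^{-2}w$. For large $\Lambda$, Lemma~\ref{lem:kato} applies.
Together with \eqref{eq:scaled2} and \eqref{eq:Psi}, it yields
\[
0\ge L\Phi\ge-C\theta^{-4}Mw^{-1/4}+m^{3/4}w
\ge w^{-1/4}\bigl(w^2-C\theta^{-4}M\bigr).
\]
This is impossible if $\Lambda$ is large. Thus $\Phi\le0$ in $G$.

Since $\Psi\le C\theta^2$ on $Q_\theta$, we get $w\le C\theta^{8/3}m$ there,
with $C$ independent of $\theta$. By \eqref{eq:m},
$m(\theta r)\le C\theta^{2/3}m$. A small $\theta$ gives \eqref{eq:decay}.
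\end{proof}

\section{The homogeneous equation on a quadric domain}\label{sec:liouville}
Let $\gamma(\xi)$ be a quadratic form on $\RR^8$, possibly indefinite, with
$\Delta\gamma=\sigma>0$. Set $\psi=t-\gamma(\xi)$ and $\cD=\{\psi>0\}$. A
plurisubharmonic function $U$ on $\cD$ is \emph{maximal} if the following holds
for every bounded open $G'\subset\cD$. Whenever $\chi\in C(\overline{G'})$ is
plurisubharmonic in $G'$ and $\chi\le U$ on $\partial G'$, we have $\chi\le U$
in $G'$.

\begin{theorem}\label{thm:liouville}
Let $U\in C^1(\overline\cD)$ be plurisubharmonic and maximal, with $U\le0$ in
$\cD$ and $U=0$ on $\partial\cD$. Suppose that, in distributions,
\begin{equation}\label{eq:growth}
R^{-2}\Delta_1U+\Delta_2U\le C\quad\text{in }Q_R\qquad\text{for all }R\ge1.
\end{equation}
Then $U=-c_0\psi$ for a constant $c_0\ge0$.
\end{theorem}
\begin{proof}
\emph{Step 1: comparison at infinity.} Let $U'\in C(\overline\cD)$ be
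plurisubharmonic and vanish on $\partial\cD$. We claim that
\begin{equation}\label{eq:PL}
\sup_{Q_R}(U'-U)=o(R^2)\quad\Longrightarrow\quad U'\le U.
\end{equation}
Write the supremum as $\eps_RR^2$. By \eqref{eq:Psi} and maximality on
$\delta_RG$,
\[
U'-U\le\eps_RR^2\,\Psi\circ\delta_R^{-1}\le C\eps_R(|q|^2+\psi).
\]
Letting $R\to\infty$ proves the claim.

Apply Lemma~\ref{lem:hopf} to $-R^{-4}U\circ\delta_R$, with $N_1=C$ and
$N_0=R^{-2}|U_t(0)|$. It gives
\begin{equation}\label{eq:little-o}
\sup_{Q_R}|D_2U|=o(R^2).
\end{equation}
Thus \eqref{eq:PL} applies to every translate of $U$ in $y$, and
$U=U(\xi,t)$. In particular $U$ is convex in $t$, so
\[
Z(\xi,\tau):=-U(\xi,\gamma(\xi)+\tau),\qquad\tau\ge0,
\]
is nonnegative and concave in $\tau$, with $Z(\xi,0)=0$.

As $\tau\to\infty$, the quotient $Z/\tau$ decreases to
$c_0(\xi)=\lim_{t\to\infty}-U(\xi,t)/t$. On a fixed ball, the functions
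$U(\cdot,t)/t$ are bounded for large $t$. Their Laplacians are bounded by
\eqref{eq:growth} with $R=2\sqrt t$. They are therefore locally equicontinuous,
and $c_0$ is continuous.

\emph{Step 2: the Legendre transform.} For $s\ge0$ define the lower
semicontinuous function
\[
\Theta_s(\xi):=\sup_{\tau\ge0}\bigl(Z(\xi,\tau)-s\tau\bigr)\in[0,\infty],
\qquad s\gamma-\Theta_s=\inf_{t\ge\gamma(\xi)}(U+st).
\]
We show that $s\gamma-\Theta_s$ has the submean property. Let $B'\subset\RR^8$
be a ball with center $\xi_0$, and let $\tau(\xi)>0$ be continuous on
$\partial B'$. The harmonic extension $h$ of $\gamma+\tau$ lies above $\gamma$,
because $\gamma$ is subharmonic. For smooth $U$, the condition $H(U)\ge0$ gives
\[
\Delta\bigl[U(\xi,h(\xi))\bigr]=\Delta_1U+2Dh\cdot D_1U_t+|Dh|^2U_{tt}\ge0.
\]
By mollification, $U(\xi,h)+sh$ is subharmonic in general. Hence
\[
(s\gamma-\Theta_s)(\xi_0)\le\frac1{|\partial B'|}\int_{\partial B'}
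\bigl(s\gamma(\xi)-Z(\xi,\tau(\xi))+s\tau(\xi)\bigr).
\]
By dominated convergence, this holds for bounded Borel functions $\tau\ge0$.
Enumerate the positive rationals, and let $\tau(\xi)$ maximize $Z-s\tau$ among
the first $n$ of them. Monotone convergence gives the submean property.

Now $\Theta_s$ is finite on $\{c_0<s\}$ and infinite on the open set
$\{c_0>s\}$. A subharmonic function on $\RR^8$ that equals $-\infty$ on an open
set does so everywhere. Therefore $c_0$ is constant.

Fix $s>c_0$. By Dini's theorem, for each ball $B'$ there is $N$ such that
$Z-s\tau<0$ for $\xi\in\overline{B'}$ and $\tau\ge N$. So $\Theta_s$ is
continuous. Let $h\ge0$ be the harmonic extension of $\Theta_s|_{\partial B'}$.
The function $-h(\xi)-s\psi$ is plurisubharmonic and is at most $U$ on the
boundary of the cylinder $\{\xi\in B',\ 0<\psi<N\}$. To truncate in $y$, subtract
a small multiple of $|y|^2-7t^2+N'$, which has $H=0$ and is positive on the
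cylinder for large $N'$. Maximality then gives $-h-s\psi\le U$ on the cylinder,
that is, $\Theta_s\le h$ in $B'$. We have proved that
\[
\Theta_s\ge0,\qquad0\le\Delta\Theta_s\le s\sigma\quad\text{in }\RR^8.
\]
On a ball of radius $r$, write $\Theta_s$ as a nonnegative harmonic function
plus a Green potential. At the center this gives
$|D\Theta_s|\le C(\Theta_s/r+sr)$. Optimizing in $r$, we obtain
\begin{equation}\label{eq:sqrt}
\sqrt{\Theta_s(\xi+e)}\le\sqrt{\Theta_s(\xi)}+C\sqrt s\,|e|
\qquad(s>c_0,\ \xi,e\in\RR^8).
\end{equation}

\emph{Step 3: invariance under shears.} For $s=Z_\tau(0,0)+1$ we have
$\Theta_s(0)=0$. Thus \eqref{eq:sqrt} gives $Z\le C(\tau+|\xi|^2)$.

Next fix $(\xi,\tau)$ and take $s=Z_\tau(\xi,\tau)\ge c_0$. For $s'>s$, concavity
gives $\Theta_{s'}(\xi)\le\Theta_s(\xi)=Z(\xi,\tau)-s\tau$. Use
\eqref{eq:sqrt} in $Z(\xi+e,\tau)\le s'\tau+\Theta_{s'}(\xi+e)$ and let
$s'\downarrow s$. The result is
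\[
Z(\xi+e,\tau)-Z(\xi,\tau)\le C|e|\sqrt{ZZ_\tau}+C|e|^2Z_\tau,
\]
with the right side evaluated at $(\xi,\tau)$. For fixed $e$ it is $o(R^2)$ on
$Q_R$, by \eqref{eq:little-o}. The function
\[
U'=-Z(\xi-e,\psi)=U\bigl(\xi-e,\ t-D\gamma(e)\cdot\xi+\gamma(e)\bigr)
\]
is the composition of $U$ with a shear and a translation, so it is
plurisubharmonic. By \eqref{eq:PL}, $U'\le U$ for every $e$. Hence $Z=Z(\tau)$.

By \eqref{eq:growth}, $Z'$ is Lipschitz. Where $Z''$ exists,
$H(U)=\diag(\sigma Z',-Z'')$ on $\{\xi=0\}$. If this matrix were positive
definite, a small perturbation of the second-order Taylor polynomial of $U$
would contradict maximality. Thus $Z'Z''=0$ almost everywhere, and $Z'$ is
constant.
\end{proof}

\section{The global estimate and solvability}\label{sec:existence}
\subsection{The double normal derivative}
\begin{proposition}\label{prop:global}
In the setting of Section~\ref{sec:estimates},
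\[
\sup_\Omega\Delta u+\sup_{\partial\Omega}|D^2u|\le C,
\]
where $C$ depends only on \eqref{eq:data}. Also $\sup_\Omega|D^2u|\le C'$, with
$C'$ as in Lemma~\ref{lem:reduction}.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:mixed} and \eqref{eq:real-reduction}, it suffices to
bound $M$. Suppose that $M\to\infty$ along a sequence of problems, indexed by
$j$, with the same bounds in \eqref{eq:data}. For each, take $r=r_*$ and define
\[
u_j=\frac{u^r}M,\qquad P_j=\frac{P^r}M,\qquad U_j=u_j-P_j,\qquad
F_j=\frac{F^r}{M^2},\qquad\psi_j=\psi^r.
\]
Since $r_*\to0$, a subsequence of $\psi_j$ converges in $C^4_{\rm loc}$ to
$\psi_\infty=t-\gamma_\infty(\xi)$. Here $\gamma_\infty$ is a quadratic form with
$\Delta\gamma_\infty>0$.

Fix $R\ge1$ and apply the estimates of Section~\ref{sec:scaling} at the radius
$Rr_*$. By \eqref{eq:scaled1} and \eqref{eq:scaled2},
\begin{equation}\label{eq:vanishing}
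|H(P_j)|+|DH(P_j)|+F_j+\max\{U_j,0\}\longrightarrow0
\quad\text{uniformly on }Q_R[\psi_j].
\end{equation}
The choice of $r_*$ and \eqref{eq:b} give $H_{11}(u_j)(0)=1$ and
$H_{22}(u_j)(0)\to1$. Since $\det H(u_j)=F_j$, it follows that
\begin{equation}\label{eq:one}
|H_{12}(U_j)(0)|\longrightarrow1.
\end{equation}

By Proposition~\ref{prop:scale} and Lemma~\ref{lem:hopf}, the functions
$R^{-4}U_j\circ\delta_R=-z^{Rr_*}/M$ are bounded in $C^{1,1/2}(Q_{1/2})$, and
their Laplacians are at most $C$ on $Q_1$. In the coordinates $(\xi,y,\psi_j)$, a
subsequence of $U_j$ thus converges in $C^1$ on bounded sets. The limit $U$ is
plurisubharmonic and nonpositive on $\{\psi_\infty>0\}$, vanishes on the
boundary, and satisfies \eqref{eq:growth}.

The limit is also maximal. Otherwise, mollify a competitor and add a small
multiple of $|q|^2$. This gives a smooth $\chi$ with $H(\chi)\ge\eps I_2$ such
that $\chi-U_j$ has a local maximum in a fixed compact set for all large $j$. At
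that point $H(U_j)\ge\eps I_2$, which contradicts \eqref{eq:vanishing}. By
Theorem~\ref{thm:liouville},
\[
v_j:=U_j+c_0\psi_j\longrightarrow0\quad\text{in }C^1(Q_1[\psi_j]).
\]

Fix $e\in\RR^8$, and let $T=(e,\bar\alpha q_1)$ with $\alpha=D\gamma_\infty(e)$.
Then $T\psi_\infty=0$. Hence $T\psi_j\to0$ in $C^3_{\rm loc}$. Moreover,
$T\psi_j$ vanishes at $0$ and does not depend on $t$. By \eqref{eq:transitive},
there are $K_j\to0$ in $\spin(9)$ with $K_j\nu_0=D(T\psi_j)(0)$. The fields
$T_j=T+K_jq$ satisfy
\[
|T_j\psi_j|\le C|q|^2,\qquad T_j\psi_j\to0\text{ in }C^2(Q_1[\psi_j]).
\]
Let $G_j$ be the set in \eqref{eq:Psi} for $\psi_j$. Since
$T_jv_j=(v_j)_t\,T_j\psi_j$ on $\{\psi_j=0\}$, we have $|T_jv_j|\le o(1)|q|^2$ on
$\partial G_j$. Let $L_j$ be the linearized operator at $u_j$. By
\eqref{eq:fields}, \eqref{eq:scaled3} and \eqref{eq:vanishing},
\[
|L_j(T_jv_j)|=\bigl|T_jF_j-L_j(T_jP_j)+c_0L_j(T_j\psi_j)\bigr|
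\le o(1)\bigl(1+|q|^2\psi_j^{-1/2}\bigr)\Delta u_j.
\]
Lemma~\ref{lem:barrier}, with $V$ from \eqref{eq:Psi}, now gives
\[
\partial_e\partial_tU_j(0)=(T_jv_j)_t(0)\longrightarrow0.
\]
By \eqref{eq:tangential}, also
$\partial_eD_yU_j(0)=(U_j)_t(0)\,\partial_eD_y\psi_j(0)\to0$. Since $e$ is
arbitrary, $H_{12}(U_j)(0)\to0$. This contradicts \eqref{eq:one}.
\end{proof}

\subsection{Smooth positive densities}
\begin{proposition}\label{prop:smooth}
If $\Omega$, $\uu$ and $f>0$ are smooth and \eqref{eq:sub} holds, then
\eqref{eq:dirichlet} has an admissible solution $u\in C^\infty(\Om)$ with
$u\ge\uu$.
\end{proposition}
\begin{proof}
Fix $\Omega$ and $\uu$. Proposition~\ref{prop:global} bounds every smooth
solution $u\ge\uu$ in $C^2$, in terms of the $C^2$ norm and the minimum of its
density. The equation is then uniformly elliptic. The Evans--Krylov and Schauder
estimates, applied as in \cite[Section~5.1]{MWZ}, bound $u$ in $C^{3,1/2}(\Om)$
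in terms of the same quantities.

Let $\cK$ be the closure in $C^3(\Om)$ of the smooth functions $w$ with
$\uu\le w\le\max\uu$. Choose $N\ge\sup_{\Om\times I}|f_s|/f$, and for $w\in\cK$ set
\[
f^w(q,s)=f(q,w(q))\,e^{N(s-w(q))}.
\]
This density satisfies \eqref{eq:old}. Since $fe^{-Ns}$ is nonincreasing on $I$,
we have $f^w(q,\uu)\le f(q,\uu)$. For smooth $w$, the theorem of \cite{MWZ} gives
a smooth solution $\mathsf Sw$ with density $f^w$. It lies in $\cK$ by
subharmonicity and the comparison principle \cite[Lemma~3.1]{MWZ}. By the
$C^{3,1/2}$ bound and uniqueness, $\mathsf S$ extends to a continuous map
$\cK\to\cK$ that is compact on bounded sets.

If $w=\theta\mathsf Sw+(1-\theta)\uu$ with $0\le\theta\le1$, then $u=\mathsf Sw$
solves
\[
\det H(u)=f\bigl(q,\theta u+(1-\theta)\uu\bigr)e^{N(1-\theta)(u-\uu)}.
\]
These densities are smooth and positive, uniformly in $\theta$. Hence all such
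$u$ and $w$ are smooth and bounded in $C^3$. The Leray--Schauder alternative for
convex sets \cite{GD} gives a fixed point of $\mathsf S$.
\end{proof}

\subsection{Passage to the degenerate equation}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under the hypotheses of (c), take the solution of
Proposition~\ref{prop:smooth}. In general, exhaust $\Omega$ by smooth domains
$\Omega_j\Subset\Omega$ with uniform $C^4$ boundary charts, using sublevel sets
of mollified defining functions. Let $H(\uu)\ge\kappa I_2$, and set
\[
\uu_j=\uu*\varrho_j,\qquad
f_j=\Bigl(1-\frac1j\Bigr)f*\varrho_j+\frac{\kappa^2}{2j},
\]
where $\varrho_j$ denotes a standard mollifier in the relevant variables. Since
$\det H(\uu)\ge\max\{f(q,\uu),\kappa^2\}$, the function $\uu_j$ is a subsolution
for $f_j$ on $\Omega_j$ when the support of $\varrho_j$ is small. Let
$u_j\ge\uu_j$ be given by Proposition~\ref{prop:smooth}, with boundary values
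$\uu_j$.

The bounds in \eqref{eq:data} are uniform in $j$. By
Proposition~\ref{prop:global}, a subsequence converges in
$C^1_{\rm loc}(\Omega)$ to a function $u$ with
\[
0\le u-\uu\le Cd,\qquad0\le H(u)\le CI_2.
\]
The linear theory for $\Delta$ gives $u\in W^{2,p}(\Omega)$ for all $p<\infty$.

At almost every $q_0$, the function $u$ has a second-order Taylor polynomial
$\pi$. For $\eps>0$, the functions $u_j-\pi-\eps|q-q_0|^2$ have local maxima at
points tending to $q_0$. Thus $f(q_0,u(q_0))\le\det(H(\pi)+16\eps I_2)$. If
$H(\pi)>16\eps I_2$, the local minima of $u_j-\pi+\eps|q-q_0|^2$ likewise give
$f(q_0,u(q_0))\ge\det(H(\pi)-16\eps I_2)$. Letting $\eps\to0$ proves the equation,
and hence (a).

The function $\sqrt{f_j}$ is a weighted $L^2$ norm of translates of $\sqrt f$ and
a constant. Minkowski's inequality, applied to first and second differences, shows
that it inherits the Lipschitz and semiconvexity constants of $\sqrt f$. Thus the
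last assertion of Proposition~\ref{prop:global} gives (b).

For (d), suppose that two solutions satisfy $u_1>u_2$ somewhere. For small
$\eps>0$, the function $\eta=u_1-u_2+\eps\uu$ has an interior maximum at a point
where $u_1>u_2$. Let $A=H(u_1)+H(u_2)$. Put $B=A^\#/\tr A$ where $A\ne0$, and
$B=I_2/2$ elsewhere. Since
$\ip{A^\#}{H(u_1-u_2)}=2\det H(u_1)-2\det H(u_2)$ and $f_s\ge0$, we have
$\tr(B_\RR D^2\eta)\ge\eps\kappa$ almost everywhere near the maximum. As $B_\RR$
is bounded and nonnegative, this contradicts Bony's maximum principle for
$W^{2,p}$ functions with $p>16$ \cite{Bony}.
\end{proof}

\section{Sharpness of the hypotheses}\label{sec:examples}
In each example $f$ does not depend on $s$. The displayed solution is therefore
the only one, by the proof of (d) with $|q|^2$ in place of $\uu$.

\subsection{The density}
Examples of this kind for the real and complex equations are due to X.-J.~Wang
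\cite{XJWang} and Pli\'s \cite{Plis}. On the unit ball, let
\[
u=\Sigma^\beta,\qquad\Sigma=|q_1|^2+|q_2|^{2N},\qquad
\tfrac78<\beta<1,\quad N\in\mathbb N.
\]
Since $|D^2u|\le C|q_1|^{2\beta-2}$, we have $u\in W^{2,17}$. By
\eqref{eq:adjoint},
\[
\cH(D\Sigma\otimes D\Sigma)\le2\diag\bigl(4|q_1|^2,4N^2|q_2|^{4N-2}\bigr)
\le2\Sigma H(\Sigma),
\]
so $H(u)\ge0$. The density $f=\det H(u)$ is smooth away from $0$. Under
$(q_1,q_2)\mapsto(rq_1,r^{1/N}q_2)$ it is homogeneous of degree
$\mu=4\beta-2-2/N$. Thus $|D^jf|\le C\Sigma^{(\mu-j)/2}$ for $j\le2$. As
$\sqrt\Sigma$ is Lipschitz, $f\in C^{1,\mu-1}$ when $\mu>1$, and $\mu$ can be taken
arbitrarily close to $2$. The boundary values are smooth, so a smooth strictly
plurisubharmonic subsolution exists. However, $H_{11}(u)=16\beta\Sigma^{\beta-1}$
on $\{q_1=0\}$, so $H(u)$ is unbounded.

\subsection{The boundary and the boundary values}
Following \cite{CNS,XJWang}, take $f=0$ and $3/2<\beta<2$. On the unit ball,
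$u=(1+t)^\beta$ is a solution with unbounded Laplacian. It has the boundary values
of the uniformly convex function
\[
\uu=2^{-\beta}|q+\nu_0|^{2\beta}+|q|^2-1\in C^{3,2\beta-3}.
\]
Similarly, the domain $\{t>0,\ |q|^2<t+t^\beta\}$ has a $C^{3,2\beta-3}$ boundary.
On it, the solution $u=t^\beta$ has unbounded Laplacian and the boundary values of
$\uu=|q|^2-t$.

\subsection{Strict plurisubharmonicity}
On the smooth convex domain $\{|q_1|^4+|q_2|^2<1\}$, take $f=0$ and
\[
\uu=|q_1|^6+2|q_2|^2,\qquad u=(1-|q_2|^2)^{3/2}+2|q_2|^2.
\]
The polynomial $\uu$ is convex and equals $u$ on the boundary. The function $u$
depends only on $q_2$, and
\[
\Delta u=32-24(1-|q_2|^2)^{1/2}+3|q_2|^2(1-|q_2|^2)^{-1/2}>0.
\]
So $u$ is the solution, and its Laplacian is unbounded.

\subsection{The regularity of the solution}
The example of Gamelin and Sibony \cite{GS} carries over. On the unit ball,
\[
u=\bigl(\max\{0,\ 2|q_1|^2-1,\ 2|q_2|^2-1\}\bigr)^2
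\]
is convex and depends locally on only one of $q_1$ and $q_2$. It solves the
homogeneous equation with boundary values $(2|q_1|^2-1)^2$, and it is not $C^2$.

\end{document}
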